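\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{Line arrangements with few regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ lines in the projective plane, at most $n-k$ of which are concurrent. Let $f$ be the total Betti number of their complex complement; for real lines this is the number of regions. We prove that
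$$f\geq (k+1)(n-k)\qquad\text{whenever } n\geq 3k-2 .$$
Over the complex numbers this is the optimal range for Purdy's inequality when $n\geq 11$, and we determine the exact minimum of $f$ for all $k\leq \lfloor 2n/3\rfloor-1$. In particular, if at most $2n/3$ lines are concurrent, then $f\geq 2n(n+3)/9$. This improves the bound $n^2/6$ of Annor and Payne, and it is sharp for complex lines whenever $3$ divides $n$. We also classify the real arrangements for which equality holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

An arrangement $\A$ will be a set of $n\geq 3$ distinct lines in $\PP^2(\CC)$. It is called real if all its lines have real equations. We write $m_p$ for the number of lines of $\A$ through a point $p$, and $m(\A)$ for the largest $m_p$. Sums over $p$ run over the intersection points, that is, the points with $m_p\geq 2$. Put
\begin{equation}\label{eqn-f}
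f(\A)=1+\sum_p (m_p-1).
\end{equation}
This is the sum of the Betti numbers of the complement of $\A$, cf. \cite{OT92}. For a real arrangement, Euler's formula shows that it is also the number of regions into which the lines cut $\PP^2(\RR)$.

A pencil has only $n$ regions, so a useful lower bound on $f(\A)$ has to take $m(\A)$ into account. For $K=\RR$ or $\CC$, let $F_K(n,k)$ be the minimum of $f(\A)$ over the arrangements of $n$ lines defined over $K$ with $m(\A)\leq n-k$.

\begin{question}\label{ques-main}
What is the value of $F_K(n,k)$?
\end{question}

For real lines the problem has been studied by Purdy \cite{Pur80}, Arnold \cite{Arn08} and Shnurnikov \cite{Shn10}, among others. Purdy proved that
\begin{equation}\label{eqn-purdy}
F_\RR(n,k)\geq (k+1)(n-k)
\end{equation}
for $n\geq 4k^2+k+1$, and Shnurnikov replaced this hypothesis by a weaker quadratic one. More recently, Annor and Payne \cite{AP22} used Bojanowski's form of Langer's orbifold Miyaoka--Yau inequality \cite{Lan03} to show that
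\begin{equation}\label{eqn-AP}
f(\A)\geq \frac{n^2}{6}\qquad\text{if } m(\A)\leq \frac{2n}{3}.
\end{equation}
This implies \eqref{eqn-purdy} for $k$ up to about $0.21\,n$. Our first result answers Question \ref{ques-main} for $k\leq\lceil n/3\rceil$ over both fields, and for $k\leq \lfloor 2n/3\rfloor-1$ over $\CC$.

\begin{theorem}\label{thm-main}
Let $n\geq 5$ and $r=\lceil n/3\rceil$.
\begin{enumerate}[$(1)$]
\item If $1\leq k\leq r$, then
$$F_\RR(n,k)=F_\CC(n,k)=(k+1)(n-k).$$
\item If $r\leq k\leq n-r-1$, then
$$F_\CC(n,k)=(r+1)(n-r).$$
\end{enumerate}
\end{theorem}

For $n\geq 11$ one has $n>2r+2$, and hence $(r+1)(n-r)<(r+2)(n-r-1)$. The complex version of \eqref{eqn-purdy} therefore fails at $k=r+1$, the first value not covered by (1). The same argument gives the optimal complex version of \eqref{eqn-AP}.

\begin{theorem}\label{thm-main-2}
Let $\A$ be an arrangement of $n$ lines with $m(\A)\leq 2n/3$. Then
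\begin{equation}\label{eqn-main}
f(\A)\geq \frac{2n(n+3)}{9}.
\end{equation}
For every $n\geq 6$ divisible by $3$, equality holds for a complex arrangement with $m(\A)=n/3+1$.
\end{theorem}

Recall that an intersection point $P$ is \emph{modular} if every other intersection point lies on a line of $\A$ through $P$.

\begin{theorem}\label{thm-main-3}
Suppose that $n\geq 4$, that $m(\A)\leq 2n/3$, and that equality holds in \eqref{eqn-main}. Then $3$ divides $n$, and at least one of the following holds:
\begin{enumerate}[$(i)$]
\item $\A$ has a modular point of multiplicity $2n/3$;
\item every line of $\A$ contains exactly $n/3+1$ intersection points.
\end{enumerate}
Among real arrangements with $n\geq4$ and $m(\A)\leq 2n/3$, equality holds exactly for those in $(i)$ and for the reflection arrangements of types $A_3$, $B_3$ and $H_3$.
\end{theorem}

\begin{remark}
(1). Let $t_j$ be the number of points with $m_p=j$. Theorem \ref{thm-main-2} is equivalent to an inequality of Hirzebruch type between the $t_j$; see Corollary \ref{cor-hirzebruch}.

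(2). The tools of the proof are known. Lemma \ref{lem-chern} is the upper bound of du Plessis and Wall \cite{dPW99} on the total Tjurina number, read in terms of vector bundles as in \cite{Dim17a}. The determinant in Section \ref{sec-inflection} is the first extactic polynomial \cite{Per01}, and it underlies the classical bound on the number of invariant lines of a polynomial vector field \cite{AGL98}. Related bounds on logarithmic vector fields and on the characteristic polynomial of $\A$ are due to Abe \cite{Abe14} and Dimca \cite{Dim17b}. Our contribution is to combine the first two tools, and to show that the outcome is the exact answer to Question \ref{ques-main} in the above range.
\end{remark}

The proof runs as follows. Up to a shift, $f(\A)$ is the second Chern class of the rank two bundle of vector fields tangent to $\A$. If this bundle is semistable, Bogomolov's inequality gives more than we need. Otherwise its Harder--Narasimhan filtration provides a vector field $\theta$ of small degree $d$, and the problem is to bound $d$ from below. Since the components of $\A$ are lines, the derivative of $\theta$ along itself is again tangent to $\A$. Either this derivative is independent of $\theta$ and the Euler field, which forces $d\geq n/3$, or $\theta$ comes from a pencil, which forces $d\geq n-m(\A)$.

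We do not settle the real problem for $k>\lceil n/3\rceil$. The arrangements used for Theorem \ref{thm-main}\,(2) are defined with roots of unity, and they give no upper bound on $F_\RR$.

\begin{question}\label{ques-real}
Does every real arrangement with $m(\A)\leq n/2$ have at least $\big(\frac14-o(1)\big)n^2$ regions?
\end{question}

Theorem \ref{thm-main-2} gives $\frac29$ in place of $\frac14$. Remark \ref{rem-dirac} shows that a positive answer would follow from Dirac's conjecture.

\vspace{1ex}
Section \ref{sec-pre} contains the facts that we need about the logarithmic bundle and the inflection determinant, with proofs. The lower bounds are established in Section \ref{sec-bound}. Section \ref{sec-exam} gives the examples which complete the proofs of Theorems \ref{thm-main} and \ref{thm-main-2}, and Theorem \ref{thm-main-3} is proved in Section \ref{sec-reaching}.

\section{Preliminaries}\label{sec-pre}

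We shall use the function
$$\varphi(t)=(t+1)(n-t)=\frac{(n+1)^2}{4}-\Big(t-\frac{n-1}{2}\Big)^2 .$$
It is strictly increasing for $t\leq (n-1)/2$, and its maximum is $(n+1)^2/4$. A line and a linear form defining it are denoted by the same letter.

\subsection{Two counting formulas}
Any two lines meet in one point, so
\begin{equation}\label{eqn-pairs}
\sum_p m_p(m_p-1)=n(n-1).
\end{equation}

\begin{lemma}\label{lem-modular}
Let $P$ be an intersection point and let $\mu=m_P$. Then $f(\A)\geq \mu(n-\mu+1)$, with equality if and only if $P$ is modular.
\end{lemma}

\begin{proof}
Let $p\neq P$ be an intersection point lying on a line of $\A$ through $P$. Then $m_p-1$ is the number of lines of $\A$ which contain $p$ but not $P$. Each of the $n-\mu$ lines missing $P$ contains exactly $\mu$ such points. These points therefore contribute $\mu(n-\mu)$ to \eqref{eqn-f}, while $P$ contributes $\mu-1$. Any further intersection point contributes a positive amount.
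\end{proof}

\subsection{The logarithmic bundle}\label{sec-bundle}
Let $x=(x_0,x_1,x_2)$ be homogeneous coordinates and let $Q=\prod_{\ell\in\A}\ell$. We identify a triple $\theta=(\theta_0,\theta_1,\theta_2)$ of forms of the same degree with the derivation $\sum\theta_i\,\partial/\partial x_i$. Thus $x$ itself is the Euler field.

Let $\Sigma\subset\PP^2$ be the finite subscheme defined by the partial derivatives of $Q$, and define $\E$ by the exact sequence
\begin{equation}\label{eqn-E}
0\longrightarrow \E\longrightarrow \OO_{\PP^2}^{\oplus 3}\xrightarrow{\ \nabla Q\ } \mathcal I_\Sigma(n-1)\longrightarrow 0 .
\end{equation}
The sheaf $\E$ is reflexive of rank two, and so it is locally free. The sections of $\E(a)$ are the triples $\theta$ of degree $a$ with $\theta(Q)=0$. For such a triple, the identity $\sum_{\ell}\theta(\ell)\,Q/\ell=0$ shows that
\begin{equation}\label{eqn-tangent}
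\theta(\ell)=h_\ell\,\ell\qquad\text{for every }\ell\in\A,
\end{equation}
where $h_\ell$ is a polynomial.

Near an intersection point $p$, the arrangement is defined by a reduced binary form of degree $m_p$. Hence $\Sigma$ has length $(m_p-1)^2$ at $p$. From \eqref{eqn-E} and \eqref{eqn-pairs} we obtain
\begin{equation}\label{eqn-chern}
c_1(\E)=-(n-1),\qquad c_2(\E)=(n-1)^2-\sum_p(m_p-1)^2=f(\A)-n .
\end{equation}
Set
$$d=d(\A)=\min\big\{a\ \big|\ H^0(\PP^2,\E(a))\neq 0\big\}\geq 0 .$$

\begin{lemma}[cf. \cite{dPW99,Dim17a}]\label{lem-chern}
One has $f(\A)\geq \varphi(d)$. If $d\geq (n-1)/2$, then $f(\A)\geq (n+1)^2/4$.
\end{lemma}

\begin{proof}
By the minimality of $d$, a non-zero section of $\E(d)$ does not vanish along a curve. The length of its zero scheme is therefore
$$c_2(\E(d))=f(\A)-n-d(n-1)+d^2=f(\A)-\varphi(d),$$
and this number is non-negative.

Suppose that $d\geq (n-1)/2$. Every invertible subsheaf of $\E$ has degree at most $-d\leq c_1(\E)/2$, so $\E$ is slope semistable. Bogomolov's inequality \cite[Theorem 3.4.1]{HL10} says that $c_1^2\leq 4c_2$ for a slope semistable bundle of rank two on a smooth complex projective surface. By \eqref{eqn-chern}, this gives $f(\A)\geq n+(n-1)^2/4=(n+1)^2/4$.
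\end{proof}

\subsection{The inflection determinant}\label{sec-inflection}
For a triple $\theta$ of degree $a$, put
$$\theta^{(2)}=\big(\theta(\theta_0),\theta(\theta_1),\theta(\theta_2)\big),\qquad W(\theta)=\det\big(x,\theta,\theta^{(2)}\big).$$
Then $W(\theta)$ is either zero or a form of degree $3a$. For a linear form $\ell$ one has
\begin{equation}\label{eqn-linear}
\theta^{(2)}(\ell)=\theta(\theta(\ell)).
\end{equation}
If $\theta=hx+g\eta$ with homogeneous $h$, $g$ and $\eta$, then $\theta^{(2)}-g^2\eta^{(2)}$ is a linear combination of $x$ and $\eta$ with polynomial coefficients. Consequently
\begin{equation}\label{eqn-cube}
W(hx+g\eta)=g^3\,W(\eta).
\end{equation}

Assume that $x\wedge\theta\neq 0$. After removing the common factor of its three entries, $x\wedge \theta$ defines a foliation $\mathcal F_\theta$ on $\PP^2$ with finitely many singular points.

\begin{lemma}[cf. \cite{Per01}]\label{lem-pencil}
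Suppose that $x\wedge\theta\neq0$ and $W(\theta)=0$. Then there are a non-zero vector $P\in\CC^3$ and a non-zero form $g$ of degree $a$ such that
\begin{equation}\label{eqn-pencil}
x\wedge\theta=g\cdot(x\wedge P).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(t)$ be a local integral curve of $\theta$ in $\CC^3$, starting at a point where $x\wedge\theta\neq 0$. Then $\gamma'=\theta(\gamma)$ and $\gamma''=\theta^{(2)}(\gamma)$, where the triples are evaluated at $\gamma$. As $W(\theta)=0$, the vector $\gamma''$ lies in the plane spanned by $\gamma$ and $\gamma'$. Hence $(\gamma\wedge\gamma')'$ is proportional to $\gamma\wedge\gamma'$, and this plane does not depend on $t$. It follows that a general point of $\PP^2$ lies on an $\mathcal F_\theta$-invariant line.

Two distinct invariant lines can meet only at a singular point of $\mathcal F_\theta$. Since there are infinitely many invariant lines and finitely many singular points, infinitely many of the lines pass through one point $[P]$. The form $\det(x,\theta,P)$ vanishes on each of them, so it is zero. Thus $x\wedge\theta=g\cdot(x\wedge P)$ for a homogeneous rational function $g$ of degree $a$. The entries of $x\wedge P$ have no common factor, and therefore $g$ is a polynomial.
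\end{proof}

\section{The lower bound on the number of regions}\label{sec-bound}

Fix a non-zero section $\theta\in H^0(\PP^2,\E(d))$, where $d=d(\A)$. Since $\theta(Q)=0$ and the Euler field sends $Q$ to $nQ$, we have $x\wedge\theta\neq 0$.

\begin{proposition}\label{prop-degree}
One of the following holds.
\begin{enumerate}[$(a)$]
\item The form $W(\theta)$ is non-zero and divisible by $Q$. In this case $d\geq n/3$.
\item There is a point $[P]\in\PP^2$ lying on at least $n-d$ lines of $\A$. In this case $d\geq n-m(\A)$.
\end{enumerate}
In particular,
\begin{equation}\label{eqn-degree}
d\geq \min\big\{\lceil n/3\rceil,\ n-m(\A)\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell\in\A$. By \eqref{eqn-tangent} and \eqref{eqn-linear},
$$\theta^{(2)}(\ell)=\theta(h_\ell\,\ell)=\big(\theta(h_\ell)+h_\ell^2\big)\,\ell .$$
At each point of the plane $\ker\ell\subset\CC^3$, the three vectors $x$, $\theta$ and $\theta^{(2)}$ thus lie in $\ker \ell$. Hence $\ell$ divides $W(\theta)$. The lines are distinct, so $Q$ divides $W(\theta)$. If $W(\theta)\neq0$, comparing degrees gives $n\leq 3d$, and we are in case (a).

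Suppose now that $W(\theta)=0$, and take $P$ and $g$ as in Lemma \ref{lem-pencil}. Contracting \eqref{eqn-pencil} with $\ell\in\A$ gives
$$\ell(x)\,\theta-\theta(\ell)\,x=g\cdot\big(\ell(x)\,P-\ell(P)\,x\big).$$
On $\ker\ell$ the left side vanishes by \eqref{eqn-tangent}, and the right side equals $-g\,\ell(P)\,x$. Therefore every line of $\A$ which misses $[P]$ divides $g$. There are at most $\deg g=d$ such lines, and we are in case (b).
\end{proof}

\begin{proposition}\label{prop-bound}
Let $t$ be a real number with $t\leq \min\{\lceil n/3\rceil,\ n-m(\A)\}$. Then
$$f(\A)\geq (t+1)(n-t).$$
\end{proposition}

\begin{proof}
If $d\geq(n-1)/2$, Lemma \ref{lem-chern} gives $f(\A)\geq (n+1)^2/4\geq\varphi(t)$. Otherwise $t\leq d<(n-1)/2$ by \eqref{eqn-degree}, and the same lemma gives $f(\A)\geq\varphi(d)\geq\varphi(t)$.
\end{proof}

\begin{corollary}\label{cor-hirzebruch}
If $m(\A)\leq 2n/3$, then \eqref{eqn-main} holds. Equivalently,
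$$5t_2+6t_3+3t_4\ \geq\ 8n-9+\sum_{j\geq5}(j-1)(2j-9)\,t_j ,$$
or again
$$\sum_{j\geq 3}(j-1)(j-2)\,t_j\ \leq\ \frac{(n-3)(5n-6)}{9}.$$
\end{corollary}

\begin{proof}
Proposition \ref{prop-bound} with $t=n/3$ is \eqref{eqn-main}. By \eqref{eqn-f} and \eqref{eqn-pairs},
$$\begin{aligned}
\sum_j (j-1)(9-2j)\,t_j&=9\big(f(\A)-1\big)-2n(n-1),\\
\sum_j (j-1)(j-2)\,t_j&=n(n-1)-2\big(f(\A)-1\big).
\end{aligned}$$
Substituting \eqref{eqn-main} gives the two other forms.
\end{proof}

\begin{remark}\label{rem-dirac}
In its dual form, Dirac's conjecture asserts the existence of a constant $c\geq0$ such that among any $N$ non-concurrent real lines, one contains at least $N/2-c$ of their intersection points. Assume this conjecture, and let $\A$ be real with $m(\A)\leq n/2$.

Let $j$ be the degree of the greatest common divisor of the entries of $x\wedge\theta$. The foliation $\mathcal F_\theta$ has degree $d-j\geq0$, and at least $n-j$ lines of $\A$ are invariant under it. If these lines are concurrent, then $d\geq j\geq n/2$. If not, one of them contains at least $(n-j)/2-c$ singular points of $\mathcal F_\theta$. An invariant line contains at most $d-j+1$ singular points. In both cases $d\geq n/2-c-1$, and Lemma \ref{lem-chern} yields
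$$f(\A)\geq \frac{(n+1)^2}{4}-\Big(c+\frac12\Big)^2 .$$
This conditional statement is not used elsewhere in the paper.
\end{remark}

\section{Examples}\label{sec-exam}

Let $n\geq5$ and $r=\lceil n/3\rceil$, so that $r\geq 2$ and $2r+1\leq n$. The two families below are standard.

\begin{example}\label{exam-1}
For $1\leq k\leq r$ there is a real arrangement of $n$ lines with
$$m(\A)=n-k,\qquad f(\A)=(k+1)(n-k).$$
\end{example}

Choose distinct real points $P$ and $P'$. Take the line $PP'$, together with $n-k-1$ further real lines through $P$ and $k$ further real lines through $P'$. Then $m_P=n-k\geq k+1=m_{P'}$, and all other intersection points are double. The point $P$ is modular, so the value of $f(\A)$ follows from Lemma \ref{lem-modular}.

\begin{example}\label{exam-2}
There is a complex arrangement of $n$ lines with
$$m(\A)=r+1,\qquad f(\A)=(r+1)(n-r).$$
\end{example}

Put $a=r-1$ and consider the full monomial arrangement
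$$x_0x_1x_2\,(x_0^a-x_1^a)(x_1^a-x_2^a)(x_2^a-x_0^a)=0,$$
which consists of $3r$ lines. The three coordinate points have multiplicity $r+1$. Every other point has multiplicity at most $3\leq r+1$.

The point $P=[0:0:1]$ is modular. Indeed, the lines missing $P$ are $x_2=0$, the lines $x_0=\zeta x_2$, and the lines $x_1=\zeta' x_2$, where $\zeta^a=\zeta'^a=1$. Two of them meet at $[0:1:0]$, at $[1:0:0]$, or at a point $[\zeta:\zeta':1]$. All these points lie on $x_0x_1(x_0^a-x_1^a)=0$.

Now delete $3r-n\leq 2$ of the lines missing $P$. In the resulting arrangement of $n$ lines, $P$ is still modular and still has the maximal multiplicity $r+1$. Lemma \ref{lem-modular} gives $f(\A)=(r+1)(n-r)$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $m(\A)\leq n-k$, Proposition \ref{prop-bound} applies with $t=\min\{k,r\}$. Hence
$$F_\RR(n,k)\geq F_\CC(n,k)\geq \varphi\big(\min\{k,r\}\big).$$
For $k\leq r$ this value is attained over $\RR$ by Example \ref{exam-1}. For $r\leq k\leq n-r-1$ it is attained over $\CC$ by Example \ref{exam-2}, since then $r+1\leq n-k$.
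\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-2}]
The inequality is part of Corollary \ref{cor-hirzebruch}. When $3$ divides $n$, Example \ref{exam-2} has $f(\A)=\varphi(n/3)=2n(n+3)/9$.
\end{proof}

\section{The arrangements reaching the lower bound}\label{sec-reaching}

We need two results from the literature.

\begin{theorem}[{Langer \cite[Proposition 11.3.1]{Lan03}}]\label{thm-langer}
If $\A$ is an arrangement of $n$ complex lines with $m(\A)\leq 2n/3$, then $\sum_p m_p\geq n^2/3+n$.
\end{theorem}

\begin{theorem}[Panov \cite{Pan18}]\label{thm-panov}
Let $\A$ be a real arrangement of $3e$ lines, each of which contains exactly $e+1$ intersection points. Then $\A$ is projectively equivalent to a triangle or to one of the reflection arrangements of types $A_3$, $B_3$ and $H_3$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-main-3}]
Since $n\geq4$, we have $n/3<(n-1)/2$, and so $f(\A)=\varphi(n/3)<(n+1)^2/4$. By Lemma \ref{lem-chern}, it follows that $d<(n-1)/2$ and $\varphi(d)\leq\varphi(n/3)$. Hence $d\leq n/3$. The opposite inequality is given by \eqref{eqn-degree}. Therefore $n=3d$. We go through the two cases of Proposition \ref{prop-degree}.

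\vspace{1ex}
\noindent{\bf Case (b).} There is a point $P$ with $m_P\geq n-d=2n/3$. By assumption $m_P=2n/3$, and then
$$f(\A)=\varphi(n/3)=m_P(n-m_P+1).$$
By Lemma \ref{lem-modular} the point $P$ is modular, which is (i).

\vspace{1ex}
\noindent{\bf Case (a).} Here $W(\theta)$ has degree $n$, so it is a non-zero constant multiple of $Q$. In particular it is square-free.

Let $\ell\in\A$. We claim that $x\wedge\theta$ does not vanish identically on $\ker\ell$. If it did, we could write $\theta=hx+\ell\eta$ with $h$ and $\eta$ polynomial, and $\ell^3$ would divide $W(\theta)$ by \eqref{eqn-cube}. This proves the claim.

By \eqref{eqn-tangent}, the field $\theta$ is tangent to $\ker\ell$. The restriction of $x\wedge\theta$ to this plane is thus a non-zero binary form of degree $d+1$. It vanishes at each intersection point on $\ell$, because there both $x$ and $\theta$ lie in $\ker\ell\cap\ker\ell'$ for a second line $\ell'\in\A$. So each line contains at most $d+1$ intersection points, and
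$$\sum_p m_p\leq n(d+1)=\frac{n^2}{3}+n .$$
By Theorem \ref{thm-langer} this is an equality. Every line therefore contains exactly $d+1$ intersection points, which is (ii).

\vspace{1ex}
Suppose finally that $\A$ is real. If (ii) holds, Theorem \ref{thm-panov} and the assumption $n\geq4$ show that $\A$ is of type $A_3$, $B_3$ or $H_3$. Conversely, an arrangement as in (i) attains the bound by Lemma \ref{lem-modular}. The three reflection arrangements attain it as well, as the following table shows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & $n$ & $(t_2,t_3,t_4,t_5)$ & $f(\A)$ & $2n(n+3)/9$\\ \hline
$A_3$ & $6$ & $(3,4,0,0)$ & $12$ & $12$\\ \hline
$B_3$ & $9$ & $(6,4,3,0)$ & $24$ & $24$\\ \hline
$H_3$ & $15$ & $(15,10,0,6)$ & $60$ & $60$\\ \hline
\end{tabular}
\end{center}
\end{proof}

\end{document}
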